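\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On small triangulations of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known triangulations of the complex projective space $\C P^n$ have at
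least exponentially many vertices as $n$ grows. We construct a combinatorial
triangulation with at most $\exp(2.04\sqrt{n\log n})$ vertices for all large
$n$. More generally, we triangulate every quotient of a product of
odd-dimensional spheres by a freely acting subgroup of the standard torus. The
number of vertices is subexponential in the dimension when the number of
spheres and the \emph{height} of the subgroup are bounded. This covers lens
spaces and \emph{quasitoric manifolds} over products of simplices. The
triangulation is the nerve of a decomposition into balls, each a product of a
convex set of absolute values and a convex polytope of arguments.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions in combinatorial topology asks how many vertices
are needed to triangulate a given manifold; see~\cite{lutz} for a survey.
Projective spaces are the classical test case. K\"uhnel found the $9$-vertex
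triangulation of $\C P^2$~\cite{ku-ba}, and Bagchi and Datta~\cite{ba-da}
triangulated $\C P^3$ with $18$ vertices. Arnoux and Marin~\cite{ar-ma} showed
that $\C P^n$ needs at least $(n+1)^2$ vertices.

The constructions available for general $n$ are far larger.
Sarkar~\cite{sark} obtains exponentially many vertices from the action of the
torus on $\C P^n$, which Banchoff and K\"uhnel~\cite{ba-ku} had used for $n=2$.
Datta and Spreer~\cite{da-sp} subdivide a cell decomposition of the symmetric
power of $S^2$. To our knowledge it has remained open whether fewer than
exponentially many vertices suffice.

The same question for $\R P^n$ was answered by Adiprasito, Avvakumov and
Karasev~\cite{aak}, who achieved $\exp((\frac12+o(1))\sqrt n\log n)$ vertices.
They construct a centrally symmetric convex polytope and divide its boundary by
the antipodal map. This does not carry over to the Hopf action, as no convex
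polytope is invariant under a free action of the circle on its boundary. Our
first result (Corollary~\ref{cpn}) settles the complex case.

\begin{maintheorem}
For all sufficiently large $n$ the space $\C P^n$ has a combinatorial
triangulation with at most $\exp\bigl(2.04\sqrt{n\log n}\bigr)$ vertices.
\end{maintheorem}

The proof applies to any closed subgroup $H$ of the standard torus which acts
freely on a product of spheres. The size of the triangulation then depends on
a number measuring the weights of $H$, which we call its \emph{height}
(Definition~\ref{height}). The Hopf action has height one. We prove

\begin{maintheorem}
Let $M=(S^{2N_1-1}\times\dots\times S^{2N_r-1})/H$, where $H$ has height at
most $q$ and $N=N_1+\dots+N_r\ge2$. Then $M$ has a combinatorial triangulation
with at most
\[
  \exp\bigl(C\log(q+1)\sqrt{rN\log N}\bigr)
\]
vertices, where $C$ is an absolute constant.
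\end{maintheorem}

This is Corollary~\ref{general} below. It applies to lens spaces, to smooth
complete toric varieties of Picard number two, and to all quasitoric manifolds
over products of simplices. We prove no new lower bounds, so the exact order of
growth for $\C P^n$ is not determined here.

We work with the decomposition dual to the triangulation. Each of its
top-dimensional cells is labelled by a small set of coordinates which do not
vanish on the cell, together with a rough record of their arguments. The
remaining coordinates fill out a ball and need not be recorded. The sets of
coordinates are chosen so that any two which occur at the same point overlap,
and this forces all intersections of cells to be balls. The family of sets,
and the idea of forcing overlaps by moving one element, come from~\cite{aak}.
Separating the orbit space from the orbits is standard in toric
topology~\cite{da-ja}, and passing to the nerve of a covering by balls is
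familiar from~\cite{ed-sh}. What is new is the way the torus orbits are
subdivided and fitted together over the orbit space.

The paper has the following structure. Section~\ref{preli} recalls two facts
on triangulations. Section~\ref{quoti} defines the height and gives examples.
We subdivide the orbit space in Section~\ref{orbsp} and the orbits in
Section~\ref{orbit}. The two subdivisions are combined in
Section~\ref{trian}, and the vertices are counted in Section~\ref{count}.

\section{Preliminaries}\label{preli}

Logarithms are natural. For a vector $y$ we write $\|y\|=\max_i|y_i|$, and
$|y|_2$ denotes its Euclidean length. The interior of a convex set is always
taken in its affine hull. A compact convex set is a closed ball, and its
interior is the interior of this ball.

A CW complex is \emph{regular} if every closed cell is a ball whose interior is
the corresponding open cell. Such a complex is homeomorphic to the order
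complex of its poset of cells, see~\cite{bjor}. We use this in the following
form.

\begin{lemma}\label{nerve}
Let $M$ be a compact real analytic manifold of dimension $d$, and $K$ a finite
simplicial complex. Suppose that $M$ is the disjoint union of sets
$M^\circ_\tau$ indexed by the non-empty simplices $\tau\in K$, and put
$M_\tau=\bigcup_{\tau'\supseteq\tau}M^\circ_{\tau'}$. Suppose also that for each
$\tau$ there are a compact convex semialgebraic set $B_\tau$ of dimension
$d+1-|\tau|$ and a real analytic bijection $B_\tau\to M_\tau$ taking the interior
of $B_\tau$ onto $M^\circ_\tau$. Then $K$ is a combinatorial triangulation
of~$M$.
\end{lemma}

\begin{proof}
The sets $M_\tau$ are the closed cells of a regular CW complex, whose poset of
cells is opposite to the poset of non-empty simplices of $K$. The order complex
of either poset is the barycentric subdivision of $K$. Hence $|K|$ is
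homeomorphic to $M$.

The homeomorphism is built by induction on the dimension of cells. The order
complex of $\{\tau'\colon\tau'\supseteq\tau\}$ is a cone, whose base has already
been identified with $\partial B_\tau$, and one extends linearly along segments
to an interior point of $B_\tau$. The resulting map is subanalytic. By Shiota
and Yokoi~\cite{sh-yo}, a real analytic manifold has a subanalytic
triangulation by a PL manifold, and subanalytically homeomorphic compact
polyhedra are PL homeomorphic. So $K$ is a combinatorial manifold, with the PL
structure determined by the analytic structure of~$M$.
\end{proof}

The interiors of our cells will be recognised by the next observation.

\begin{lemma}\label{slater}
Let $B$ be the subset of an affine space $A$ given by finitely many
inequalities $g_j\le0$ with $g_j$ convex. If the set $B^\circ$ where all the
inequalities are strict is non-empty, then $\dim B=\dim A$ and $B^\circ$ is the
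interior of $B$.
\end{lemma}

\begin{proof}
The set $B^\circ$ is open in $A$. If $g_j$ vanished at an interior point of $B$,
it would attain its maximum there and so vanish on all of $B$, contradicting
$B^\circ\ne\varnothing$.
\end{proof}

\section{Quotients of products of spheres}\label{quoti}

Let $I=I_1\sqcup\dots\sqcup I_r$, where $|I_\nu|=N_\nu\ge1$ and $|I|=N$. Put
\[
  Z=\prod_{\nu=1}^r\bigl(\C^{I_\nu}\setminus0\bigr)/\R_{>0}
  \cong S^{2N_1-1}\times\dots\times S^{2N_r-1}.
\]
The torus $T^I=\R^I/\Z^I$, written additively, acts on $Z$: its $i$th coordinate
$h_i$ multiplies $z_i$ by $e(h_i)=e^{2\pi\sqrt{-1}h_i}$. The class of $y\in\R^I$
in $T^I$ is denoted by $\bar y$, and $|h_i|$ is the distance from $h_i$ to zero
in $\R/\Z$. We call a subset $S\subseteq I$ \emph{full} if it meets every $I_\nu$.

\begin{definition}\label{height}
Let $H\subseteq T^I$ be a closed subgroup with Lie algebra $\h\subseteq\R^I$, and
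let $q$ be a positive integer. We say that $H$ has \emph{height at most $q$} if
the following holds whenever $0\le\varepsilon<1/q$. If $h\in H$ satisfies
$|h_i|\le\varepsilon$ for all $i$ in some full set, then $h=\bar\xi$ for some
$\xi\in\h$ with $\|\xi\|\le q\varepsilon$.
\end{definition}

Taking $\varepsilon=0$, we see that the restrictions $H\to T^S$ and $\h\to\R^S$
are injective for every full $S$. In particular $H$ acts freely on $Z$.
Conversely, if $H$ acts freely, then these finitely many restrictions are
embeddings, so $H$ has finite height.

\begin{example}\label{excp}
For $r=1$ and $N=n+1$ the diagonal circle has height at most $1$. The quotient
is $\C P^n$.
\end{example}

\begin{example}\label{exlens}
Let $r=1$, and let $H$ be generated by $(a_0/d,\dots,a_n/d)$ with all $a_i$ prime
to $d$. The quotient is the lens space $L(d;a_0,\dots,a_n)$. An element of $H$
with some $|h_i|<1/d$ is zero, so the height is at most $d$.
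\end{example}

\begin{example}\label{extoric}
A quasitoric manifold over a product of $r$ simplices has the form $Z/H$ with
$H$ an $r$-dimensional torus, see~\cite{c-m-s}. By Kleinschmidt's
classification~\cite{klei}, a smooth complete toric variety of Picard number
two is the projectivisation of a sum of line bundles of degrees $b_0,\dots,b_l$
over a projective space. We may take $0\le b_j\le b$. Here $r=2$ and
\[
  H=\{(s,\dots,s;\ t+b_0s,\dots,t+b_ls)\}.
\]
Given one coordinate from each factor, choose real representatives of absolute
value at most $\varepsilon$. They determine a vector of $\h$ with all coordinates
at most $(b+1)\varepsilon$ in absolute value. So the height is at most $b+1$.
\end{example}

From now on $H$ has height at most $q$ and $M=Z/H$. This is a real analytic
manifold of dimension $2N-r-\dim H$.

\section{Subdividing the orbit space}\label{orbsp}

The orbit space $Z/T^I$ is a product of simplices, parametrised by the absolute
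values $x_i=|z_i|$. We write $x(S)=\sum_{i\in S}x_i$.

\subsection{A family of small sets}

Divide each $I_\nu$ into non-empty \emph{blocks}; their sizes will be chosen in
Section~\ref{count}. Following~\cite{aak}, let $\F_\nu$ consist of the non-empty
subsets of $I_\nu$ which contain two or more elements of at most one block.
This family contains all singletons and is closed under passing to non-empty
subsets. Put
\[
  \F=\{S\subseteq I\colon S\cap I_\nu\in\F_\nu\text{ for all }\nu\}.
\]

\begin{lemma}\label{exchange}
Let $x\in\R^{I_\nu}_{\ge0}$ be non-zero, and suppose that $S$ and $S'$ both
maximise the ratio $x(R)/(|R|+1)$ over $R\in\F_\nu$. Then $x_i>0$ for all
$i\in S$, and $S\cap S'\ne\varnothing$.
\end{lemma}

\begin{proof}
Scale $x$ so that the maximum is $1$, and put $y_i=x_i-1$. Then $y(R)\le1$ for
all $R\in\F_\nu\cup\{\varnothing\}$, with equality for $S$ and $S'$. For $i\in S$
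we get $y_i=y(S)-y(S\setminus\{i\})\ge0$, so $x_i\ge1$. The same holds for $S'$.

Discard from $S$ and $S'$ the elements with $y_i=0$. Both sets still have
$y$-sum $1$ and belong to $\F_\nu$. Suppose that they are disjoint. We show that
an element of one can be added to the other without leaving $\F_\nu$. This gives
a set with $y$-sum greater than $1$, a contradiction.

If $S$ meets each block in at most one element, add any element of $S'$ to $S$.
Otherwise some block $B$ has $|S\cap B|\ge2$. If $S'$ meets $B$, add an element
of $S'\cap B$ to $S$. If it does not, add an element of $S\cap B$ to $S'$.
\end{proof}

\subsection{General position}

A \emph{word of length $\nu$} is a sequence $(S_1,\dots,S_\nu)$ with
$S_j\in\F_j$. We write $pS$ for the word $p$ followed by the letter $S$. A word
of length $r$ is identified with the union of its letters, an element of $\F$.

Choose a positive constant $c_{pS}$ for every non-empty word $pS$. For $p$ of
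length $\nu-1$ and non-zero $x\in\R^{I_\nu}_{\ge0}$ put
\[
  t_p(x)=\max_{S\in\F_\nu}\,x(S)/c_{pS}>0 .
\]
Call $pS$ \emph{active at $x$} if $x(S)=c_{pS}\,t_p(x)$. This condition is not
affected by scaling $x$. If $r=1$, then $p$ is always the empty word. For $r>1$
the dependence on $p$ staggers the subdivisions of the factors, like bricks in
a wall.

\begin{lemma}\label{generic}
The constants can be chosen so that, for each $\nu$ and each non-zero
$x\in\R^{I_\nu}_{\ge0}$, the words of length $\nu$ active at $x$ have the
following properties:
\begin{itemize}
\item[(1)] if $pS$ is active, then $x_i>0$ for all $i\in S$;
\item[(2)] if $pS$ and $p'S'$ are active, then $S\cap S'\ne\varnothing$;
\item[(3)] the linear forms $X(S)-c_{pS}\,t_p$ corresponding to active words are
linearly independent. Here the variables are the $t_p$ and those $X_i$ for
which $x_i>0$.
\end{itemize}
\end{lemma}

\begin{proof}
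Properties (1) and (2) hold whenever all $c_{pS}$ are close enough to $|S|+1$.
Otherwise there is a sequence of counterexamples with $c_{pS}\to|S|+1$. Passing
to a subsequence, we may assume that the words and the index $i$ involved are
constant, and that the points $x$, normalised by $x(I_\nu)=1$, converge. The
limit contradicts Lemma~\ref{exchange}.

For (3), fix a non-empty $J\subseteq I_\nu$ and a set $\mathcal A$ of words of
length $\nu$ with last letters contained in $J$. Consider the map
\[
  (X,t)\mapsto\bigl(X(S)/t_p\bigr)_{pS\in\mathcal A},
\]
defined for positive $X_i$, $i\in J$, and positive $t_p$. By Sard's theorem,
for almost all constants the point $(c_{pS})_{pS\in\mathcal A}$ is a regular
value for all of the finitely many choices of $\nu$, $J$ and $\mathcal A$. At a
preimage of this point the differential of $X(S)/t_p$ is
$(dX(S)-c_{pS}\,dt_p)/t_p$. Taking for $J$ the support of $x$ and for
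$\mathcal A$ the set of active words, we obtain~(3).
\end{proof}

Fix such constants. For $z\in Z$ let $\sigma(z)\subseteq\F$ be the set of words
of length $r$ whose initial segment of length $\nu$ is active at
$(|z_i|)_{i\in I_\nu}$ for every $\nu$. Each word of length less than $r$ has an
active one-letter extension, so $\sigma(z)$ is non-empty. By
Lemma~\ref{generic},
\begin{equation}\label{overlap}
  z_i\ne0\ \text{ for }i\in S\in\sigma(z),\qquad
  S\cap S'\text{ is full for }S,S'\in\sigma(z).
\end{equation}

\begin{proposition}\label{moduli}
Let $\sigma$ be a non-empty subset of $\sigma(z)$ for some $z$. Put
$U=\bigcup_{S\in\sigma}S$ and $W=I\setminus U$. There is a compact convex
semialgebraic set $D_\sigma\subset\R_{>0}^U\times\C^W$ of dimension
$|U|+2|W|-r-|\sigma|+1$ with the following properties:
\begin{itemize}
\item[(1)] $D_\sigma$ projects bijectively onto the set of those $z'\in Z$ for
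which $\sigma\subseteq\sigma(z')$ and $z'_i$ is real and positive for all
$i\in U$;
\item[(2)] its interior corresponds to the points with $\sigma(z')=\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma_\nu$ be the set of initial segments of length $\nu$ of the words in
$\sigma$, so that $|\sigma_0|=1$ and $\sigma_r=\sigma$. Put $U_\nu=U\cap I_\nu$
and $W_\nu=W\cap I_\nu$. The condition $\sigma\subseteq\sigma(z')$ says that, for
each $\nu$, all words of $\sigma_\nu$ are active in the $\nu$th factor. So we may
treat the factors separately.

Introduce variables $x\in\R^{U_\nu}$, $w\in\C^{W_\nu}$, and $t_p$ for
$p\in\sigma_{\nu-1}$. Remove the scaling by setting one of the $t_p$ equal to
$1$. The words of $\sigma_\nu$ are all active if and only if, for some values
of the other $t_p$, we have $x\ge0$ and
\begin{align}
  x(S)&=c_{pS}\,t_p&&\text{for }pS\in\sigma_\nu,\label{equal}\\
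  x(S\cap U_\nu)+\sum_{i\in S\cap W_\nu}|w_i|&\le c_{pS}\,t_p
  &&\text{for }p\in\sigma_{\nu-1},\ pS\notin\sigma_\nu.\label{inequal}
\end{align}
The equations express each $t_p$ as a linear function of $x$. They do not
involve $w$, and the inequalities are convex in $(x,w)$. Hence the solutions
form a closed convex set $D_\nu$. It is bounded because $\F_\nu$ contains all
singletons. By Lemma~\ref{generic}(1) we have $x>0$ everywhere on $D_\nu$.

Start from the solution given by the absolute values of the coordinates of $z$.
By Lemma~\ref{generic}(3) we can move it slightly so that \eqref{equal} is
preserved and all the inequalities \eqref{inequal} become strict, and then
rescale. The equations \eqref{equal} are independent for the same reason.
Lemma~\ref{slater} now shows that the interior of $D_\nu$ is given by the strict
inequalities and that
\[
  \dim D_\nu=|U_\nu|+2|W_\nu|+|\sigma_{\nu-1}|-|\sigma_\nu|-1 .
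\]
Put $D_\sigma=D_1\times\dots\times D_r$. This gives (1) and the dimension.

If all inequalities are strict in all factors, then $\sigma(z')=\sigma$ by
induction on the length of words. If one of them is an equality, then the
corresponding word $pS$ extends to an element of $\sigma(z')\setminus\sigma$.
This proves~(2).
\end{proof}

\section{Subdividing the orbits}\label{orbit}

\subsection{Small cells in a torus}

Put $m=4q+3$, and fix a real number $\delta$ with
\begin{equation}\label{delta}
  \frac1{4q+3}<\delta<\frac1{4q+2}.
\end{equation}
For a full set $S$ let $V_S$ be the orthogonal complement of $\h|_S$ in $\R^S$,
and let $\pr_S\colon\R^S\to V_S$ be the orthogonal projection. The torus
$T_S=T^S/(H|_S)$ equals $V_S/L_S$, where
\[
  L_S=\{y\in V_S\colon\bar y\in H|_S\}
\]
is a lattice. For full sets $S\subseteq U$ the projection $T_U\to T_S$ is covered
by the linear map $\res_S\colon V_U\to V_S$, $u\mapsto\pr_S(u|_S)$.

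\begin{lemma}\label{short}
If $y\in L_S$ and $\|y\|\le\delta$, then $y=0$.
\end{lemma}

\begin{proof}
Write $\bar y=h|_S$ with $h\in H$. Since $\delta<1/q$, we have $h=\bar\xi$ with
$\xi\in\h$ and $\|\xi\|\le q\delta$. The integral vector $y-\xi|_S$ has norm at
most $(q+1)\delta<1$, so it is zero. Thus $y\in\h|_S\cap V_S=0$.
\end{proof}

Let $e_i$ be the standard basis vectors of $\R^S$. Let $\Lambda_S$ be the lattice
generated by $L_S$ and the vectors $\pr_S(e_i)/m$, $i\in S$, and put
$A_S=\Lambda_S/L_S$. Since $\pr_S(e_i)\in L_S$, we have
\begin{equation}\label{index}
  |A_S|\le m^{|S|}.
\end{equation}
A \emph{label} is a pair $(S,\alpha)$ with $S\in\F$ and $\alpha\in A_S$. Assign
to every label a real weight $\omega_{S,\alpha}$. For $\lambda\in\Lambda_S$ with
class $[\lambda]\in A_S$ define
\[
  f_{S,\lambda}(y)=|y-\lambda|_2^2+\omega_{S,[\lambda]},\qquad
  C_{S,\lambda}=\{y\in V_S\colon f_{S,\lambda}(y)\le f_{S,\mu}(y)
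  \text{ for all }\mu\in\Lambda_S\}.
\]
The differences $f_{S,\lambda}-f_{S,\mu}$ are affine functions. The sets
$C_{S,\lambda}$ are therefore convex polytopes, which form a locally finite
$L_S$-periodic covering of $V_S$.

\begin{lemma}\label{weights}
The weights can be chosen so that the following hold:
\begin{itemize}
\item[(1)] $\|y-\lambda\|\le\delta/2$ for all $y\in C_{S,\lambda}$;
\item[(2)] $C_{S,\lambda}$ embeds in $T_S$, and its translates under $L_S$ are
pairwise disjoint;
\item[(3)] let $\sigma\subseteq\F$ be non-empty, $U=\bigcup_{S\in\sigma}S$ and
$u\in V_U$. For each $S\in\sigma$ choose $\lambda_S$ with
$\res_Su\in C_{S,\lambda_S}$. Then the affine functions
\[
  (f_{S,\lambda}-f_{S,\lambda_S})\circ\res_S\qquad
  (S\in\sigma,\ \lambda\ne\lambda_S,\ \res_Su\in C_{S,\lambda})
\]
on $V_U$ have linearly independent linear parts.
\end{itemize}
\end{lemma}

\begin{proof}
Compare $\lambda$ with $\mu=\lambda\pm\pr_S(e_i)/m$. The scalar product of a
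vector of $V_S$ with $\pr_S(e_i)$ is its $i$th coordinate, and
$|\pr_S(e_i)|_2\le1$. So the inequality $f_{S,\lambda}(y)\le f_{S,\mu}(y)$ gives
\[
  \pm(y-\lambda)_i\le\frac1{2m}+m\max_\alpha|\omega_{S,\alpha}| .
\]
By \eqref{delta}, this proves (1) for all sufficiently small weights. Then (2)
follows from Lemma~\ref{short}.

By (2), the lattice points occurring in (3) for a given $S$ have distinct
classes in $A_S$. There are countably many finite configurations of sets $S$ and
lattice points with this property. Suppose that for one of them the linear parts
satisfy a non-trivial relation. If the functions have a common zero, then their
constant terms satisfy the same relation. As the classes are distinct, this is a
non-trivial affine equation on the weights. Choose small weights outside the
resulting countable union of hyperplanes.
\end{proof}

Fix such weights. Let $C_{S,\alpha}\subseteq T_S$ denote the image of
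$C_{S,\lambda}$ for $[\lambda]=\alpha$.

\subsection{Intersections of cells}

The next statement is where the overlaps \eqref{overlap} are used.

\begin{proposition}\label{phases}
Let $\tau$ be a non-empty set of labels, $\sigma$ the set of their first
components, and $U=\bigcup_{S\in\sigma}S$. Assume that $S\cap S'$ is full for all
$S,S'\in\sigma$, and that the set
\[
  E_\tau=\{\varphi\in T_U\colon\text{the image of $\varphi$ in $T_S$ lies in }
  C_{S,\alpha}\text{ for all }(S,\alpha)\in\tau\}
\]
is non-empty. Then there is a convex polytope $P_\tau\subset V_U$ of dimension
$|U|-\dim H-|\tau|+|\sigma|$ which projects bijectively onto $E_\tau$. Its
interior corresponds to those $\varphi$ whose image in $T_S$ lies in no further
cell $C_{S,\alpha}$ with $S\in\sigma$ and $(S,\alpha)\notin\tau$.
\end{proposition}

\begin{proof}
Take $\varphi^0\in E_\tau$ and a lift $u^0\in V_U$. For a label
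$v=(S,\alpha)\in\tau$ let $\lambda_v$ be the unique lattice point of class
$\alpha$ with $\res_Su^0\in C_{S,\lambda_v}$. Put
\[
  P_\tau=\{u\in V_U\colon\res_Su\in C_{S,\lambda_v}
  \text{ for all }v=(S,\alpha)\in\tau\}.
\]
Clearly $P_\tau$ projects into $E_\tau$.

We first show that the maps $\res_S$, $S\in\sigma$, are jointly injective. If they
all annihilate $u$, then $u|_S=\xi_S|_S$ for some $\xi_S\in\h$. The difference
$\xi_S-\xi_{S'}$ vanishes on the full set $S\cap S'$, so it is zero. Hence
$u\in\h|_U\cap V_U=0$. It follows that $P_\tau$ is bounded, and so is a polytope.
Two points of $P_\tau$ with the same image in $T_U$ have the same image under
each $\res_S$ by Lemma~\ref{weights}(2). So they coincide.

Now we prove surjectivity. Let $\varphi\in E_\tau$, and let $\theta\in T^U$
represent $\varphi-\varphi^0$. For $v=(S,\alpha)\in\tau$ let
$u_v\in C_{S,\lambda_v}$ be the lift of the image of $\varphi$ in $T_S$, and put
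$\psi_v=u_v-\res_Su^0$. By Lemma~\ref{weights}(1),
\[
  \|\psi_v\|\le\delta,\qquad
  \theta|_S=\bar\psi_v+h_v|_S\quad\text{for some }h_v\in H.
\]
Fix one label $v_0=(S_0,\alpha_0)\in\tau$. On the full set $S\cap S_0$ the
coordinates of $h_v-h_{v_0}$ have absolute value at most $2\delta<1/q$. By
Definition~\ref{height}, $h_v-h_{v_0}=\bar\xi_v$ with $\xi_v\in\h$ and
$\|\xi_v\|\le2q\delta$. Therefore $(\theta-h_{v_0}|_U)|_S$ is the class of the
vector $\psi_v+\xi_v|_S$, whose norm is at most $(2q+1)\delta<1/2$.

A point of $\R/\Z$ has at most one lift to $(-\frac12,\frac12)$. So these vectors
are the restrictions of a single vector $\psi\in\R^U$, which lifts
$\theta-h_{v_0}|_U$. The point $u=u^0+\pr_U\psi$ projects to $\varphi$ and
satisfies $\res_Su=\res_Su^0+\psi_v=u_v$ for every $v\in\tau$. Thus $u\in P_\tau$.

Finally, for each $S\in\sigma$ choose $\lambda_S$ among the points $\lambda_v$
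with first component $S$. Then $P_\tau$ is given by the $|\tau|-|\sigma|$
equations $(f_{S,\lambda_v}-f_{S,\lambda_S})\circ\res_S=0$ with
$\lambda_v\ne\lambda_S$, and by the inequalities
$(f_{S,\lambda_S}-f_{S,\mu})\circ\res_S\le0$ for the remaining lattice points
$\mu$. Only finitely many of these matter near $P_\tau$. By
Lemma~\ref{weights}(3), the equations are independent, and $u^0$ can be moved
so that they are preserved and all the inequalities become strict. As
$\dim V_U=|U|-\dim H$, Lemma~\ref{slater} gives the dimension and shows that the
interior is given by the strict inequalities.

At a point $u\in P_\tau$ the inequality for $\mu$ is an equality exactly when
$\res_Su\in C_{S,\mu}$. In that case $(S,[\mu])\notin\tau$ by
Lemma~\ref{weights}(2). This proves the last assertion.
\end{proof}

\section{The triangulation}\label{trian}

Let $z\in Z$ and $S\in\sigma(z)$. By \eqref{overlap} the arguments of the
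coordinates $z_i$, $i\in S$, are defined. Divided by $2\pi$, they give a point
$\arg_Sz\in T_S$. Put
\[
  \tau(z)=\{(S,\alpha)\colon S\in\sigma(z),\ \arg_Sz\in C_{S,\alpha}\}.
\]
This set of labels depends only on the image of $z$ in $M$, and its set of first
components is exactly $\sigma(z)$. Let $K$ be the simplicial complex formed by
all subsets of the sets $\tau(z)$.

\begin{theorem}\label{main}
The complex $K$ is a combinatorial triangulation of $M$. It has at most
$\sum_{S\in\F}m^{|S|}$ vertices.
\end{theorem}

\begin{proof}
The bound follows from \eqref{index}. For a non-empty $\tau\in K$ put
\[
  M^\circ_\tau=\{[z]\in M\colon\tau(z)=\tau\},\qquad
  M_\tau=\{[z]\in M\colon\tau(z)\supseteq\tau\}.
\]
The sets $M^\circ_\tau$ partition $M$, and
$M_\tau=\bigcup_{\tau'\supseteq\tau}M^\circ_{\tau'}$. It remains to check the last
hypothesis of Lemma~\ref{nerve}.

Let $\sigma$ be the set of first components of $\tau$, and define $U$ and $W$ as
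before. By \eqref{overlap} and the definition of $K$, both
Propositions~\ref{moduli} and~\ref{phases} apply. Consider the real analytic map
\[
  D_\sigma\times P_\tau\to M,\qquad
  \bigl((x,w),u\bigr)\mapsto\bigl[(x_ie(u_i))_{i\in U},\,w\bigr].
\]
A point $[z]$ belongs to $M_\tau$ if and only if $\sigma\subseteq\sigma(z)$ and
$\arg_Uz\in E_\tau$. So the image of the map lies in $M_\tau$.

Conversely, let $[z]\in M_\tau$. The point $\arg_Uz$ has a unique lift
$u\in P_\tau$. Since $H\to T^U$ is injective, the $H$-orbit of $z$ contains
exactly one point whose coordinates in $U$ have arguments $2\pi u_i$. Removing
these arguments, we obtain a unique point $(x,w)\in D_\sigma$. Thus the map is a
bijection onto $M_\tau$.

We have $\tau(z)=\tau$ if and only if $\sigma(z)=\sigma$ and, for each
$S\in\sigma$, the point $\arg_Sz$ lies in no further cell. By the two
propositions, this says that $((x,w),u)$ is an interior point of the convex set
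$D_\sigma\times P_\tau$. The dimension of this set is
\begin{multline*}
  \bigl(|U|+2|W|-r-|\sigma|+1\bigr)+\bigl(|U|-\dim H-|\tau|+|\sigma|\bigr)\\
  =2N-r-\dim H+1-|\tau|=\dim M+1-|\tau| .
\end{multline*}
Lemma~\ref{nerve} completes the proof.
\end{proof}

\begin{example}
For $\C P^1$ the family $\F$ consists of $\{0\}$, $\{1\}$ and $\{0,1\}$, and
$m=7$. The cells of top dimension are two polar caps and seven sectors of an
equatorial belt. The complex $K$ is the suspension of a heptagon.
\end{example}

\section{The number of vertices}\label{count}

Given a positive integer $s_\nu$, divide $I_\nu$ into
$k_\nu=\lceil N_\nu/s_\nu\rceil$ blocks of size at most $s_\nu$. A set in $\F_\nu$
consists of an arbitrary subset of one block and at most one element of each
other block. Therefore
\begin{equation}\label{product}
  \sum_{S\in\F}m^{|S|}=\prod_{\nu=1}^r\,\sum_{S\in\F_\nu}m^{|S|}
  \le\prod_{\nu=1}^r k_\nu\,(m+1)^{s_\nu}
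  \bigl(m\min(s_\nu,N_\nu)+1\bigr)^{k_\nu-1}.
\end{equation}

\begin{corollary}\label{cpn}
The space $\C P^n$ has a combinatorial triangulation with at most
\[
  \exp\Bigl(\bigl(\sqrt{2\log8}+o(1)\bigr)\sqrt{n\log n}\Bigr)
\]
vertices. For large $n$ this is less than $\exp\bigl(2.04\sqrt{n\log n}\bigr)$.
\end{corollary}

\begin{proof}
By Example~\ref{excp} we have $r=1$, $N=n+1$ and $m=7$. By Theorem~\ref{main}
and \eqref{product}, the logarithm of the number of vertices is at most
\[
  \log N+s\log8+\frac Ns\log(7s+1).
\]
Take $s=\bigl\lceil\sqrt{N\log N/(2\log8)}\,\bigr\rceil$. Then
$\log(7s+1)=(\frac12+o(1))\log N$, and each of the last two terms equals
$(\frac12\sqrt{2\log8}+o(1))\sqrt{N\log N}$. Finally, $2\log8<4.16<2.04^2$.
\end{proof}

\begin{corollary}\label{general}
If $N\ge2$ and $H$ has height at most $q$, then $M=Z/H$ has a combinatorial
triangulation with at most $\exp\bigl(C\log(q+1)\sqrt{rN\log N}\bigr)$ vertices,
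where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
Put $\ell=\log N\ge\log2$ and $s_\nu=\lceil\sqrt{N_\nu\ell}\,\rceil$. The
logarithm of the $\nu$th factor on the right of \eqref{product} is at most
\[
  \log N_\nu+\bigl(\sqrt{N_\nu\ell}+1\bigr)\log(m+1)
  +\sqrt{N_\nu/\ell}\,\bigl(\log(m+1)+\ell\bigr).
\]
We have $\log N_\nu\le\sqrt{N_\nu\ell}$ and $\log(m+1)\le3\log(q+1)$. So the
displayed expression is at most $C\log(q+1)\sqrt{N_\nu\ell}$ for an absolute
constant $C$. Now sum over $\nu$ and use $\sum_\nu\sqrt{N_\nu}\le\sqrt{rN}$.
\end{proof}

Together with Examples~\ref{exlens} and~\ref{extoric} this gives

\begin{corollary}
There is an absolute constant $C'$ such that the following hold for $n\ge2$:
\begin{itemize}
\item[(1)] every lens space $L(d;a_0,\dots,a_n)$ with $d\ge2$ has a combinatorial
triangulation with at most $\exp\bigl(C'\log d\,\sqrt{n\log n}\bigr)$ vertices;
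\item[(2)] every smooth complete toric variety of complex dimension $n$ and
Picard number two, with degrees $0\le b_j\le b$, has a combinatorial
triangulation with at most $\exp\bigl(C'\log(b+2)\sqrt{n\log n}\bigr)$ vertices.
\end{itemize}
\end{corollary}

\begin{remark}
Some dependence on the height is unavoidable. Each odd dimension at least three
contains infinitely many lens spaces, but there are only finitely many
complexes on a given vertex set. We also note that Proposition~\ref{phases}
relies on the flat structure of a torus, so the proof does not extend as it
stands to quaternionic projective spaces.
\end{remark}

\end{document}
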